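\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Branch}{Branch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\CC}{\mathbf C}
\newcommand{\eps}{\epsilon}

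\title{Ample cones for the moduli of equidimensional branchvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an explicit simplicial cone of ample line bundles on the moduli space of equidimensional branchvarieties over any field. In characteristic zero, its boundary is semiample. For branchvarieties of projective space whose Hilbert polynomial satisfies a strict form of Macaulay's inequalities, we show that it contains every ample combination of determinant line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the use of a projective moduli space comes from its polarizations. They are the input for geometric invariant theory, and the boundary of the cone that they span is the source of contractions to other models.

Alexeev and Knutson \cite{AK} compactified the moduli of subvarieties of a projective scheme $X$ by means of \emph{branchvarieties}, which are geometrically reduced schemes with a finite morphism to $X$. The equidimensional ones with Hilbert polynomial $P$ form a proper stack $\Branch^P(X)$. Its universal family $\pi:\cY\to\Branch^P(X)$ gives determinant line bundles
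\[
\lambda_t=\det R\pi_*\cO_\cY(t)=\sum_{i=0}^{n+1}\binom ti b_i,\qquad n=\deg P.
\]
Alexeev and Knutson showed that these are not ample in general, and raised the possibility that some of their linear combinations are. In characteristic $0$ this was confirmed by Halpern-Leistner, Fernandez Herrero, Jones and Ramkumar, who thereby proved that the coarse moduli space is projective \cite[Thms.~1 and 3]{HFJR}. Their polarizations have the form $a'b_{n+1}-ab_n-\lambda_r$ with $a'\gg a\gg r\gg0$, and the bounds are not effective.

The aim of this paper is to say which combinations of the $\lambda_t$ are ample. Let $n\geq1$, and let $d/n!$ be the leading coefficient of $P$. We assume $d\geq2$, as branchvarieties of degree one are linear spaces. There are unique integers $m_0,\dots,m_{n-1}$, which we call the \textbf{Macaulay coefficients}, such that
\begin{equation}\label{E:macaulay}
P(t)=(d-1)\binom{t+n}{n}+\gamma_n(t),\quad\text{where}\quad
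\gamma_i(t)=1+\sum_{l=1}^{i}\binom{t-m_{l-1}-1+l}{l}.
\end{equation}
For $N\geq n$, the stack $\Branch^P(\bP^N)$ is nonempty exactly when $m_0\geq\dots\geq m_{n-1}\geq0$ (Proposition~\ref{P:regularity} and \S\ref{S:curves}). The polynomials $\gamma_0,\dots,\gamma_n$ are a basis of the integer-valued polynomials of degree at most $n$. We can therefore define line bundles $\eta_0,\dots,\eta_{n+1}$ by
\begin{equation}\label{E:eta}
\mu_t:=\binom{t+n}{n+1}b_{n+1}-\lambda_t=\sum_{i=0}^n\gamma_i(t)\,\eta_i,\qquad \eta_{n+1}=b_{n+1}.
\end{equation}
They generate the same group as the $\lambda_t$.

\begin{introthm}[= Theorems \ref{T:nef} + \ref{T:ample}]\label{I:positive}
Let $X$ be a projective scheme over a field $k$, with a very ample line bundle $\cO_X(1)$. The following hold on $\Branch^P(X)$.
\begin{enumerate}
\item Each $\eta_i$ is nef, and $\sum_{i=0}^{n+1}c_i\eta_i$ is ample for all rational numbers $c_i>0$.
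\item If $k$ has characteristic $0$, then each $\eta_i$ is semiample.
\end{enumerate}
\end{introthm}

We say that $P$ is \textbf{strict} if $d\geq3$ and
\[
m_0>m_1>\dots>m_{n-1}>0.
\]
In low dimension we also require $m_0\geq3$ if $n=1$, and $m_0\geq m_1+2$ if $n=2$. For strict polynomials, Theorem~\ref{I:positive} is the best possible.

\begin{introthm}[= Theorem \ref{T:sharp}]\label{I:sharp}
Suppose that $P$ is strict and $N>n$. Then a $\bQ$-line bundle $L=\sum_{i=0}^{n+1}c_i\eta_i$ on $\Branch^P(\bP^N)$ is
\begin{enumerate}
\item ample if and only if $c_i>0$ for all $i$;
\item nef if and only if $c_i\geq0$ for all $i$.
\end{enumerate}
In characteristic $0$, it is nef if and only if it is semiample. The same holds for $N=n$ once the trivial bundle $\eta_{n+1}$ is omitted.
\end{introthm}

\begin{rem}
In characteristic $0$, the conclusion of Theorem~\ref{I:sharp} fails whenever one of the inequalities $m_0\geq\dots\geq m_{n-1}\geq0$ is an equality (Proposition~\ref{P:ties}). We do not determine the exact cone when $P$ is not strict, and we do not know whether Theorem~\ref{I:positive}(2) holds in positive characteristic. Line bundles outside the span of the $\lambda_t$ are not considered.
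\end{rem}

\subsection*{Effective polarizations}
All the $\gamma_i(r)$ are positive for $r\geq m_0$. Hence
\[
ab_{n+1}-\lambda_r\quad\text{is ample for}\quad r\geq m_0,\quad a>\binom{r+n}{n+1}.
\]
In the setting of Theorem~\ref{I:sharp} with $N>n$, ampleness fails for $a=\binom{r+n}{n+1}$, and also for $r=m_0-1$. As $b_{n+1}$ is pulled back along the Chow morphism, $-\lambda_r$ is relatively ample for that morphism when $r\geq m_0$. Thus the large multiple of $b_n$ in \cite[Thm.~3(1)]{HFJR} can be dropped.

One computes that $\eta_n=nb_{n+1}-b_n$. This class was shown to be nef in characteristic $0$ in \cite[\S3]{HFJR}, and $ab_{n+1}-b_n$ was shown there to be semiample for $a>n$. Theorem~\ref{I:positive}(2) includes the endpoint $a=n$.

\subsection*{Refinements over the connected locus}
A larger cone is available on the open and closed substack $\Branch_1^P(X)$ of branchvarieties that are connected in codimension one. This substack contains all the geometrically irreducible branchvarieties.

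\begin{introthm}\label{I:connected}
Replace the first equation in \eqref{E:macaulay} by
\[
P(t)=\binom{t+n}{n}+(d-2)\binom{t+n-1}{n}+\gamma_n(t),
\]
and use the resulting integers $m_i$ to define the $\eta_i$ and strictness. Then Theorems~\ref{I:positive} and~\ref{I:sharp} hold for $\Branch_1^P$. When $n=1$, the requirement $m_0\geq3$ can be relaxed to $m_0\geq2$.
\end{introthm}

\begin{ex}
For connected curves of arithmetic genus $g$ we have $m_0=g+1$. If $g\geq1$, $d\geq3$ and $N\geq2$, then the nef combinations of $b_0,b_1,b_2$ on $\Branch_1^P(\bP^N)$ form the cone spanned by
\[
b_2,\qquad b_2-b_1,\qquad g(b_2-b_1)-b_0 .
\]
\end{ex}

\subsection*{Method and related work}
We attach to each branchvariety an arrangement of linear spaces that imposes independent conditions on its sections of $\cO(r)$. The sections vanishing on the arrangement have a Pl\"ucker vector, which we regard as an element of a finite algebra. Reducedness prevents this element from being nilpotent, so its characteristic polynomial gives a section of a determinant line bundle that is nonzero at the given point. The main step is to show that the arrangement can be taken large enough to reach the classes $\eta_i$.

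This extends the use of linear projections and discriminants in \cite{HFJR}. Determinants of linear sections go back to \cite{Fo,KM}. Our arrangements are modeled on Hartshorne's fans \cite{Ha}, and the argument by traces and residuals is a form of Hirschowitz's m\'ethode d'Horace \cite{Hi}. The bound in \S\ref{S:regularity} is a variant of Gotzmann's regularity theorem \cite{Go1}, proved by Mumford's method \cite[Lecture~14]{Mu}; see \cite{BR,De} for related bounds for sheaves. For Hilbert schemes of space curves, the cone of curves and the ample cone were studied through Macaulay coefficients by Gotzmann \cite[Ch.~1]{Go2}.

\subsection{Notation and conventions}
Picard groups are written additively. A $\bQ$-line bundle on a proper stack with finite inertia is \textbf{nef} if it has nonnegative degree on every smooth projective curve mapping to the stack. It is \textbf{semiample} if a positive multiple is globally generated, and \textbf{ample} if a positive multiple descends to an ample bundle on the coarse space. We call it \textbf{free at a point} if a positive multiple has a global section that is nonzero there.

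Our theorems can be checked after extending $k$, so from now on $k$ is algebraically closed. For a function $g$ on $\mathbb Z$ we put $\nabla g(t)=g(t)-g(t-1)$. Binomial coefficients are polynomials in their upper argument.

\section{Linear sections of branchvarieties}

\subsection{The stack and its line bundles}
A $T$-point of $\Branch^P(X)$ is a finite morphism $Y\to X\times T$, where $Y$ is flat and finitely presented over $T$, and its geometric fibers are reduced and equidimensional with Hilbert polynomial $P$. We use two known facts, both valid in any characteristic.
\begin{itemize}
\item The stack $\Branch^P(X)$ is a proper Artin stack with finite diagonal, and has a proper coarse moduli space \cite[Thm.~0.4]{AK}.
\item The function $t\mapsto\lambda_t$ has an expansion $\sum_{i=0}^{n+1}\binom tib_i$ in the Picard group \cite[Thm.~4]{KM}. The isomorphisms there are functorial, so they descend to the stack, as explained in \cite[\S2.1]{HFJR}.
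\end{itemize}
If $X\subset\bP^N$, then $\Branch^P(X)$ is a closed substack of $\Branch^P(\bP^N)$, compatibly with the $\lambda_t$. To prove Theorem~\ref{I:positive} we may therefore assume that $X=\bP^N$ with $N>n$. We do so through Section~\ref{S:positive}.

\begin{notn}\label{N:projection}
Let $V=H^0(\bP^N,\cO(1))$, and let $R=k[z_0,\dots,z_n]$ be the coordinate ring of $\bP^n$. Let $\Phi$ be the variety of injective linear maps $R_1\to V$. Given a branchvariety $Y$, a general $\phi\in\Phi$ defines a finite morphism $Y\to\bP^n$. We fix such a $\phi$, and write $A$ for the direct image of $\cO_Y$. It is a reduced, torsion-free algebra of rank $d$.

For a linear subspace $\Lambda\subset\bP^n$, we write $R_\Lambda$ for its coordinate ring and put $A_\Lambda=A\otimes\cO_\Lambda$. If $\Lambda$ is general of codimension $j$, then its equations form a regular sequence on $A$, and $A_\Lambda$ is torsion-free on $\Lambda$ \cite[\S1.1]{HL}. The Hilbert polynomial of $A_\Lambda$ is $\nabla^jP$. In characteristic $0$ the algebra $A_\Lambda$ is also generically \'etale, and hence reduced.
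\end{notn}

\subsection{Curve sections}
In characteristic $p$ a general linear section need not be reduced. The following substitute uses a Frobenius argument from \cite[\S1]{AK}, credited there to Esnault.

\begin{lem}\label{L:curve}
For a general line $\Lambda$, the ring $H^0(A_\Lambda)$ is reduced and $H^0(A_\Lambda(-1))=0$.
\end{lem}
\begin{proof}
For the first claim we may assume that the characteristic is $p>0$. Let $A'$ be the integral closure of $\cO_{\bP^n}$ in the largest \'etale subalgebra of the generic fiber of $A$. For $e\gg0$, taking $p^e$-th powers embeds $A$ in $F^e_*A'$, where $F$ is the absolute Frobenius of $\bP^n$. This map stays injective on a general line, because it does so generically and $A_\Lambda$ is torsion-free. Hence $H^0(A_\Lambda)$ is a subring of $H^0(A'\otimes F^{e*}\cO_\Lambda)$.

The algebra $A'$ is locally free near $\Lambda$, and $A'_\Lambda$ is reduced. The kernel of $F^{e*}\cO_\Lambda\to\cO_\Lambda$ is filtered by sheaves $\cO_\Lambda(-i)$ with $i>0$, and $H^0(A'_\Lambda(-i))=0$. So $H^0(A'\otimes F^{e*}\cO_\Lambda)$ embeds in the reduced ring $H^0(A'_\Lambda)$.

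Now let $\sigma\in H^0(A_\Lambda(-1))$, and let $z\neq0$ be a linear form on $\Lambda$. The characteristic polynomial of $z\sigma$ has constant coefficients, and $z\sigma$ vanishes at a point. Thus $z\sigma$ is nilpotent, and $\sigma=0$.
\end{proof}

It follows that $h^0(\cO)$ of a general curve section of $Y$ is its number of connected components. By Bertini's irreducibility theorem, this is $1$ if and only if $Y$ is connected in codimension one.

This number is locally constant on $\Branch^P(\bP^N)$. Indeed, the curve sections form a flat proper family over the open substack of $\Branch^P(\bP^N)\times\Gr(n-1,V)$ where the linear forms are a regular sequence. At a point where $H^0(\cO)$ is reduced, it is spanned by idempotents, which lift to all infinitesimal neighborhoods. By cohomology and base change, $h^0(\cO)$ is constant near that point. So $\Branch_1^P$ is open and closed.

\begin{notn}\label{N:eps}
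We prove Theorem~\ref{I:connected} together with the other two. Fix $\eps\in\{0,1\}$, put $\Branch^P_0=\Branch^P$, and let $\cB=\Branch^P_\eps(\bP^N)$, which we assume nonempty. From now on $m_0,\dots,m_{n-1}$ are defined by
\[
P(t)=\binom{t+n}{n}+(d-2)\binom{t+n-\eps}{n}+\gamma_n(t),
\]
and we set $m_n=\eps$. For $n=1$, strictness means $d\geq3$ and $m_0\geq3-\eps$. Note that
\[
\nabla^j\gamma_l=0\ \ (l<j),\qquad \nabla^j\gamma_j=1,\qquad\nabla^j\gamma_{j+1}(t)=t-m_j+1 .
\]
\end{notn}

\subsection{A regularity bound}\label{S:regularity}
Let $s_l(t)=\dim k[z_0,\dots,z_l]_t$. Then $\nabla s_l=s_{l-1}$ for $l\geq1$, and $s_l(t)=\binom{t+l}{l}$ for $t\geq-l$. For $0\leq l\leq n$ put
\[
h_l(t)=s_n(t)+(d-2)s_n(t-\eps)+\sum_{q=l+1}^ns_q(t-m_{q-1}-1).
\]
If $m_l\geq\dots\geq m_n$ and $i\leq l$, then a termwise comparison gives
\begin{equation}\label{E:poly}
\nabla^ih_l(t)=\nabla^iP(t)-\nabla^i\gamma_l(t)\qquad\text{for }t\geq m_l-(l-i).
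\end{equation}

\begin{prop}\label{P:regularity}
We have $m_0\geq\dots\geq m_n$. For a general $\Lambda$ of codimension $j\leq n-1$, the following hold.
\begin{enumerate}
\item The sheaf $A_\Lambda$ is $m_j$-regular.
\item For all $t$,
\[
h^0(A_\Lambda(t))\leq\nabla^jh_{j+1}(t)+s_1(t-m_j)=\nabla^jh_j(t)+s_0(t-m_j).
\]
\item If $j\leq n-2$ and $m_j=m_{j+1}$, then $H^1(A_\Lambda(m_j-2))=0$.
\end{enumerate}
\end{prop}
\begin{proof}
The equality in (2) follows from the definitions. We prove (1), (2) and $m_j\geq m_{j+1}$ by descending induction on $j$.

Let $j=n-1$. By Lemma~\ref{L:curve} we have $A_\Lambda\cong\cO\oplus\bigoplus_{c=2}^d\cO(-e_c)$ with $e_c\geq\eps$. Comparing Hilbert polynomials gives $\sum_c(e_c-\eps)=m_{n-1}-\eps$. Hence $\eps\leq e_c\leq m_{n-1}$, which gives (1). Part (2) follows from the convexity of $e\mapsto s_1(t-e)$.

Let $j\leq n-2$, and let $\Lambda'$ be a general hyperplane in $\Lambda$. We use the sequences
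\[
0\to A_\Lambda(t-1)\to A_\Lambda(t)\to A_{\Lambda'}(t)\to0 .
\]
Summing the bound (2) for $\Lambda'$ gives
\begin{equation}\label{E:sum}
h^0(A_\Lambda(t))\leq\nabla^jh_{j+1}(t)+s_1(t-m_{j+1}).
\end{equation}
The regularity of $A_{\Lambda'}$ and Serre vanishing give $H^i(A_\Lambda(t))=0$ for $i\geq2$ and $t\geq m_{j+1}-i$. So by \eqref{E:poly}, for $t\geq m_{j+1}-1$ we have
\begin{equation}\label{E:chi}
h^0(A_\Lambda(t))-h^1(A_\Lambda(t))=\nabla^jh_{j+1}(t)+t-m_j+1 .
\end{equation}
At $t=m_{j+1}-1$, these two formulas give $h^1(A_\Lambda(t))\leq m_j-m_{j+1}$. In particular $m_j\geq m_{j+1}$.

For $t\geq m_{j+1}$ the map $H^1(A_\Lambda(t-1))\to H^1(A_\Lambda(t))$ is surjective. If it is bijective, then $H^0(A_\Lambda(t))\to H^0(A_{\Lambda'}(t))$ is surjective. By the regularity of $A_{\Lambda'}$ the same then holds in all higher degrees, and Serre vanishing forces $H^1(A_\Lambda(t-1))=0$. Thus $h^1$ decreases strictly until it is zero, and
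\[
h^1(A_\Lambda(t))\leq\max(m_j-1-t,0)\qquad\text{for }t\geq m_{j+1}-1 .
\]
This proves (1). Together with \eqref{E:chi} it proves (2) for $t\geq m_{j+1}-1$. For smaller $t$, part (2) is \eqref{E:sum}.

For (3), put $t=m_j-2$. The bound in (2) equals $\nabla^jh_{j+2}(t)$. This is $\nabla^jP(t)$ by \eqref{E:poly}, since $\nabla^j\gamma_{j+2}(t)=0$. As $H^i(A_\Lambda(t))=0$ for $i\geq2$, we get $H^1(A_\Lambda(t))=0$.
\end{proof}

\section{Sections of determinant line bundles}

\subsection{Complexes attached to graded modules}
On $\cY\times\Phi$, the variables $z_i$ give sections $\phi(z_i)$ of $\cO(1)$. They define a morphism $\cY\times\Phi\to[\Spec R/\mathbb G_m]$.

\begin{defn}
For a finitely generated graded $R$-module $M$, let $\CC(M)$ be the perfect complex on $\cB\times\Phi$ obtained by derived pullback to $\cY\times\Phi$ and derived pushforward. Concretely, we take a finite graded free resolution of $M$, replace each $R(t)$ by $\cO(t)$, and apply $R\pi_*$.
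\end{defn}

The functor $\CC$ takes short exact sequences to exact triangles. At a point $(Y,\phi)$ as in Notation~\ref{N:projection}, the fiber of $\CC(M)$ is $R\Gamma(\bP^n,A\otimes^L\widetilde M)$. The determinant of $\CC(M)$ is the pullback of a line bundle $\lambda(M)$ on $\cB$, where $\lambda$ is the additive function with $\lambda(R(t))=\lambda_t$.

Koszul resolutions give $\lambda(k(t))=b_{n+1}$, and $\lambda(R_\Lambda(t))=\nabla^i\lambda_t$ if $\Lambda$ has codimension $i\leq n$. For $t\geq0$, the part of $R_\Lambda(t)$ in negative degrees has dimension $\binom{t+n-i}{n+1-i}=\nabla^i\binom{t+n}{n+1}$. Therefore
\begin{equation}\label{E:truncate}
-\lambda\bigl(R_\Lambda(t)_{\geq0}\bigr)=\nabla^i\mu_t\qquad(t\geq0).
\end{equation}

An open substack $\cU\subset\cB\times\Phi$ is \textbf{big} if its complement has codimension at least $2$ in every fiber over $\cB$. On a smooth chart, the local rings along the complement then have depth at least $2$. So every section of a line bundle over $\cU$ extends to $\cB\times\Phi$, even where $\cB$ is not reduced.

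\begin{lem}\label{L:big}
Each of the following holds on a big open substack.
\begin{enumerate}
\item The complex $\CC(R_\Lambda(t))$ is a vector bundle in degree $0$, if $\Lambda$ has codimension $1\leq i\leq n$ and $t\geq m_{i-1}-1$, or if $\Lambda=\bP^n$ and $t\geq m_0$.
\item For a point $x\in\bP^n$, the complex $\CC(R_x)$ is a finite locally free algebra.
\item The complex $\CC(k(t))$ has Tor-amplitude in $[-1,0]$.
\end{enumerate}
\end{lem}
\begin{proof}
The case $\Lambda=\bP^n$ is Proposition~\ref{P:regularity}(1). Otherwise, let $U\in\Gr(i,V)$ be the image under $\phi$ of the linear equations of $\Lambda$. For (1) and (2), consider the condition that $U$ is generated by a regular sequence on $Y$, whose zero scheme $Y_U$ has $H^{>0}(Y_U,\cO(t))=0$. This condition is open. Where it holds, the $Y_U$ form a flat family, and $\CC(R_\Lambda(t))$ is the direct image of its $\cO(t)$. For (3) we take $i=n+1$ and $U=\phi(R_1)$, and consider the amplitude condition itself, which is also open.

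Fix a geometric point $Y$ of $\cB$. In each case the condition depends only on $U$, and $\Phi\to\Gr(i,V)$ is smooth. Every nonzero effective divisor on the Grassmannian is ample. So it suffices to find a line in $\Gr(i,V)$ on which the condition holds everywhere.

Let $U'\subset V$ be general of dimension $i-1$, let $U''\supset U'$ be general of dimension $i+1$, and take the line $\{U'\subset U\subset U''\}$. If $i=n+1$, then $Y_{U'}$ is finite and cut out by a regular sequence. The fiber of $\CC(k(t))$ is then the cone of a map of vector spaces, which proves (3).

If $i\leq n$, then $Y_{U'}$ has no embedded points and is of pure dimension at least $1$. Since it is finite over $\bP^N$, the forms vanishing on one of its components make up a subspace of codimension at least $2$ in $V/U'$. The plane $U''/U'$ meets these subspaces trivially, so each $Y_U$ on the line is a Cartier divisor in $Y_{U'}$. The $m_{i-1}$-regularity of $\cO_{Y_{U'}}$ gives $H^{>0}(Y_U,\cO(t))=0$ for $t\geq m_{i-1}-1$.
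\end{proof}

\begin{rem}\label{R:chow}
The complex $\CC(k)$ has rank $0$. By (3), the determinant of its differential is a section of $b_{n+1}$ on a big open substack, and hence on $\cB\times\Phi$. It is nonzero at $(Y,\phi)$ when $\phi$ has no base point on $Y$. This is the Chow form of \cite{KM}, and it shows that $\eta_{n+1}=b_{n+1}$ is globally generated.
\end{rem}

\subsection{A generalization of the discriminant}

\begin{prop}\label{P:section}
Let $Y,\phi,A$ be as in Notation~\ref{N:projection}. Let $\Lambda\subset\bP^n$ be a general linear subspace of some codimension, and assume that $A_\Lambda$ is reduced. Let $r\geq0$, and let $M\subset R_\Lambda(r)_{\geq0}$ be a graded submodule such that
\begin{enumerate}
\item $\CC(M)$ has Tor-amplitude in $[0,1]$ on a big open substack, and
\item $R\Gamma(A\otimes^L\widetilde M)$ is concentrated in degree $0$ and injects into $H^0(A_\Lambda(r))$.
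\end{enumerate}
Then $-\lambda(M)$ is free at $Y$.
\end{prop}
\begin{proof}
Let $\sigma_1,\dots,\sigma_\rho$ be a basis of the space in (2). As $A_\Lambda$ is reduced and torsion-free, there are closed points $y_1,\dots,y_\rho$ of $\Spec_\Lambda A_\Lambda$, lying over the locally free locus of $A$, with $\det(\sigma_b(y_c))\neq0$. Let $x_c\in\Lambda$ be the image of $y_c$.

Each $R_{x_c}$ is a polynomial ring in one variable, so $R_{x_c}(r)_{\geq0}\cong R_{x_c}$. Restriction thus gives maps $M\to R_{x_c}$, and hence a map
\[
g:\CC(M)\longrightarrow\cA:=\bigoplus_{c=1}^\rho\CC(R_{x_c}).
\]
By the hypotheses and Lemma~\ref{L:big}, there is a big open substack $\cU$ containing $(Y,\phi)$ on which $\CC(M)$ has amplitude in $[0,1]$ and $\cA$ is a finite locally free algebra. The rank of $\CC(M)$ depends only on $M$ and $P$, so it is $\rho$ everywhere.

Locally on $\cU$, write $\CC(M)=[C^0\xrightarrow{\partial}C^1]$ with $C^i$ free, and represent $g$ by a map $C^0\to\cA$. Take the exterior power of $(\partial,g):C^0\to C^1\oplus\cA$ in degree $\operatorname{rk}C^0$, and project to the summand $\det C^1\otimes\bigwedge^\rho\cA$. After antisymmetrizing, we obtain
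\[
\omega:\det\CC(M)\longrightarrow\textstyle\bigwedge^\rho\cA\longrightarrow\cA^{\otimes\rho}.
\]
This map does not change if $g$ is replaced by $g+h\partial$. Up to sign, it does not change if an acyclic summand is added to the complex. So the square $\omega^2$, taken in the algebra $\cA^{\otimes\rho}$, is a well-defined section of $(\det\CC(M))^{-2}\otimes\cA^{\otimes\rho}$ on $\cU$.

The non-leading coefficients of the characteristic polynomial of multiplication by $\omega^2$ are sections of positive multiples of $-\lambda(M)$ on $\cU$. At $(Y,\phi)$, the character $y_1\otimes\dots\otimes y_\rho$ of $\cA^{\otimes\rho}$ sends $\omega$ to a nonzero multiple of $\det(\sigma_b(y_c))$. So $\omega^2$ is not nilpotent there, and one of these coefficients is nonzero at $(Y,\phi)$. Extend it to $\cB\times\Phi$ and restrict it to $\cB\times\{\phi\}$. The argument includes the case $\rho=0$, where $\cA^{\otimes0}=\cO$ and $\omega=\det\partial$.
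\end{proof}

\subsection{Interpolation along linear spaces}

\begin{prop}\label{P:main}
Let $0\leq a\leq j\leq n$ and $r\geq m_0$. Assume that $a=0$ or that $k$ has characteristic $0$. For every $Y\in\cB(k)$ there are integers $c_l\geq0$ such that
\[
\sum_{l=a}^j\nabla^a\gamma_l(r)\,\eta_l-\sum_{l=j+1}^nc_l\eta_l
\]
is free at $Y$.
\end{prop}
\begin{proof}
Choose a general subspace $\Lambda\subset\bP^n$ of codimension $a$. By hypothesis $A_\Lambda$ is reduced. Choose also general linear forms $\ell_{q,c}\in R_1$, for $a<q\leq n$ and $0\leq c\leq r$.

\smallskip
\noindent\emph{Step 1. A tree of traces.}
For $a\leq i\leq n$, a \emph{node of level} $i=i(u)$ is a sequence $u=(u_{a+1},\dots,u_i)$ of nonnegative integers with sum $|u|\leq r$. The root is the empty sequence $\emptyset$. Put
\[
t(u)=r-|u|,\qquad\Lambda_u=\Lambda\cap\bigcap_{q=a+1}^i\{\ell_{q,u_q}=0\},\qquad E_u=H^0\bigl(A_{\Lambda_u}(t(u))\bigr).
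\]
If $i<n$, the children of $u$ are the nodes $(u,c)$ with $0\leq c\leq t(u)$.

We define subspaces $T_u\subset E_u$ recursively. Put $T_\emptyset=E_\emptyset$, and let $T_{(u,c)}$ be the image in $E_{(u,c)}$ of
\[
\bigl\{\sigma\in H^0(A_{\Lambda_u}(t(u)-c)):\ \ell_{i+1,0}\cdots\ell_{i+1,c-1}\,\sigma\in T_u\bigr\}.
\]
The kernel of the restriction map on this space is the corresponding space for $c+1$, multiplied by $\ell_{i+1,c}$. Also $H^0(A_{\Lambda_u}(-1))=0$ by Proposition~\ref{P:regularity}(2). Hence
\begin{equation}\label{E:additive}
\dim T_u=\sum_{c=0}^{t(u)}\dim T_{(u,c)}.
\end{equation}
The numbers $\dim T_u$ are constructible functions of $(\Lambda,\ell_{\bullet,\bullet})$, and we assume that they take their generic values.

We call $u$ \emph{complete} if $T_u=E_u$. We call it \emph{full} if it is complete, its level $i$ exceeds $j$, and $t(u)\geq m_{i-1}$. Let $\Sigma$ be the set of full nodes none of whose proper initial segments is full. We order $\Sigma$ lexicographically.

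\smallskip
\noindent\emph{Step 2. If $u$ is complete of level $i$ and $t(u)\geq m_i$, then every node obtained by lowering entries of $u$ is complete.}
It suffices to treat the node $u'$ obtained by lowering one entry $u_q$ by $1$. Put $\ell=\ell_{q,0}$. Permute the forms cyclically, by setting $\ell'_{q,c}=\ell_{q,c+1}$ for $c<r$ and $\ell'_{q,r}=\ell$. Use primes for the objects defined by the new collection, which is again general.

We have $\Lambda'_{u'}=\Lambda_u$, and neither this space nor $T'_{u'}$ depends on $\ell$. Moreover $\ell\,T_u\subset T'_{u'}$. Indeed, for the initial segments of level $q$ this inclusion holds by definition, and each later step of the recursion preserves it.

Now vary $\ell$ in a dense open subset of $R_1$, keeping the other choices fixed. We find that $T'_{u'}$ contains $R_1\cdot E_u$. This is all of $E'_{u'}$, by $m_i$-regularity if $i<n$ and trivially if $i=n$. The claim follows. In particular, lowering entries of a full node gives a full node.

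\smallskip
\noindent\emph{Step 3. The arrangement.}
Let $W=\bigcup_{u\in\Sigma}\Lambda_u$, let $I\subset R_\Lambda$ be its ideal, and put $M=I(r)_{\geq0}$. For $u\in\Sigma$, let $I_{<u}$ be the ideal of the union of the $\Lambda_v$ with $v\in\Sigma$ and $v<u$. An empty union has the unit ideal. The $I_{<u}$ filter $R_\Lambda/I$, and the graded piece at $u$ is the image $Q_u$ of $I_{<u}$ in $R_{\Lambda_u}$. Put
\[
g_u=\prod_q\prod_{c<u_q}\ell_{q,c}.
\]
This form has degree $|u|$, lies in $I_{<u}$, and is nonzero on $\Lambda_u$.

Suppose that $i(u)<n$. We claim that $Q_u=g_uR_{\Lambda_u}$. Given $q$ and $c<u_q$, replace $u_q$ by $c$ to get a node $u'$. It is full by Step 2, so it has an initial segment $v\in\Sigma$. Since $u\in\Sigma$, the level of $v$ is at least $q$, and so $v<u$. Thus every element of $I_{<u}$ vanishes on
\[
\Lambda_v\supset\Lambda_{u'}\supset\Lambda_u\cap\{\ell_{q,c}=0\}.
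\]
The factors of $g_u$ are pairwise non-proportional on $\Lambda_u$, and the claim follows. Hence $Q_u(r)\cong R_{\Lambda_u}(t(u))$.

If $i(u)=n$, then $Q_u$ is a homogeneous ideal containing $g_u$ in a polynomial ring in one variable. So $Q_u(r)\cong R_{\Lambda_u}(t)$ for some $t\geq t(u)$. The class $\nabla^n\mu_t=\eta_n$ does not depend on $t$.

By \eqref{E:truncate} and the exactness of truncation, we obtain
\begin{equation}\label{E:class}
-\lambda(M)=\nabla^a\mu_r-\sum_{u\in\Sigma}\nabla^{i(u)}\mu_{t(u)}.
\end{equation}

\smallskip
\noindent\emph{Step 4. The bundle $-\lambda(M)$ is free at $Y$.}
We check the hypotheses of Proposition~\ref{P:section}. By Lemma~\ref{L:big}(1) and the definition of a full node, $\CC(R_\Lambda(r))$ and all the $\CC(Q_u(r))$ are vector bundles on a big open substack. There $\CC(I(r))$ has amplitude in $[0,1]$. The module $I(r)/M$ has finite length, so by Lemma~\ref{L:big}(3) its complex has amplitude in $[-1,0]$ on a big open substack. This gives hypothesis (1).

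By Step 3, the complex $A\otimes^L\cO_W(r)$ is a sheaf, filtered by the sheaves $A_{\Lambda_u}(t(u))$ for $u\in\Sigma$. By Proposition~\ref{P:regularity}(1) it has no higher cohomology, and its $h^0$ is $\sum_{u\in\Sigma}\dim E_u$. The sheaf $A_\Lambda(r)$ has no higher cohomology either. So hypothesis (2) will follow if we show that
\begin{equation}\label{E:restriction}
E_\emptyset\longrightarrow H^0(A\otimes\cO_W(r))
\end{equation}
has rank at least $\sum_{u\in\Sigma}\dim E_u$.

Let $u\in\Sigma$ and $\sigma\in E_u=T_u$. Unwinding the recursion gives $\tilde\sigma\in E_\emptyset$ that restricts to $g_u\sigma$ on $\Lambda_u$. It can be chosen so that, for each proper initial segment $w$ of $u$, of level $q-1$ say, its restriction to $\Lambda_w$ is divisible by $\prod_{c<u_q}\ell_{q,c}$. Then $\tilde\sigma$ restricts to zero on $\Lambda_v$ for all $v<u$ in $\Sigma$. Multiplication by $g_u$ is injective on $A_{\Lambda_u}$. By triangularity, the map $E_\emptyset\to\bigoplus_{u\in\Sigma}H^0(A_{\Lambda_u}(r))$ has rank at least $\sum_{u\in\Sigma}\dim E_u$. It factors through \eqref{E:restriction}, which completes this step.

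\smallskip
\noindent\emph{Step 5. The coefficients.}
Expand \eqref{E:class} using \eqref{E:eta}. Nodes in $\Sigma$ have level greater than $j$, so for $l\leq j$ the coefficient of $\eta_l$ is $\nabla^a\gamma_l(r)$. It remains to prove, for fixed $l$ with $j<l\leq n$, that
\begin{equation}\label{E:count}
\nabla^a\gamma_l(r)\leq\sum_{u\in\Sigma}\nabla^{i(u)}\gamma_l(t(u)).
\end{equation}
For a node $u$ of level $i\leq l$, define its \emph{excess} by
\[
e(u)=\dim T_u-\nabla^ih_l(t(u)).
\]
It has the following three properties.

(i) If $i<l$, then $e(u)$ is the sum of the excesses of the children of $u$. This follows from \eqref{E:additive}, because $h_l$ vanishes on negative integers.

(ii) If $i<l$ and $u$ is full or is the root, then $e(u)=\nabla^i\gamma_l(t(u))$. This follows from Proposition~\ref{P:regularity}(1) and \eqref{E:poly}.

(iii) If $i=l-1$, then $e(u)$ is at most the number of full children of $u$.

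To prove (iii), we bound $e(u)$ in two ways. First, Proposition~\ref{P:regularity}(2) gives $e(u)\leq s_1(t(u)-m_{l-1})$. This is the number of children $v$ with $t(v)\geq m_{l-1}$.

Second, each child $v$ has $e(v)\leq1$, with equality only if $v$ is complete and $t(v)\geq m_l$. For $l<n$ this is again Proposition~\ref{P:regularity}(2). For $l=n$ and $t(v)\geq\eps$, it holds because $e(v)=\dim T_v-(d-1)$ and $\dim E_v=d$. In the remaining case $l=n$, $\eps=1$, $t(v)=0$, we have $\dim T_v\leq h^0(A_{\Lambda_u})=1$, and so $e(v)\leq0$. By (i), $e(u)$ is therefore at most the number of complete children with $t(v)\geq m_l$.

Each of these two sets of children has the form $\{(u,c):c<c_0\}$; for the second set this is Step 2. So the smaller of the two is their intersection, which is the set of full children. This proves (iii).

Now start from $e(\emptyset)=\nabla^a\gamma_l(r)$ and apply (i) repeatedly, stopping at full nodes and at nodes of level $l-1$. Apply (ii) at the full nodes reached, and (iii) at the others. The result is
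\[
\nabla^a\gamma_l(r)\leq\sum_{u\in\Sigma,\ i(u)<l}\nabla^{i(u)}\gamma_l(t(u))+\#\{u\in\Sigma:i(u)=l\}.
\]
This is \eqref{E:count}, since $\nabla^l\gamma_l=1$ and $\nabla^i\gamma_l=0$ for $i>l$.
\end{proof}

\section{Positivity of the line bundles \texorpdfstring{$\eta_i$}{eta}}\label{S:positive}

\subsection{Nefness and semiampleness}

\begin{thm}\label{T:nef}
The line bundles $\eta_0,\dots,\eta_{n+1}$ are nef on $\cB$. In characteristic $0$ they are semiample. In any characteristic, $\mu_r$ is semiample for $r\geq m_0$.
\end{thm}
\begin{proof}
Since $\cB$ is of finite type, a line bundle that is free at every $k$-point is semiample. The claim about $\mu_r$ is thus the case $a=0$, $j=n$ of Proposition~\ref{P:main}. Remark~\ref{R:chow} deals with $\eta_{n+1}$. For $\eta_j$ with $j\leq n$, we use descending induction on $j$.

In characteristic $0$, take $a=j$. For each $Y$, some class $\eta_j-\sum_{l>j}c_l\eta_l$ with $c_l\geq0$ is free at $Y$. The $\eta_l$ with $l>j$ are semiample, so $\eta_j$ is free at $Y$.

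In arbitrary characteristic, let $C\to\cB$ be a morphism from a smooth connected projective curve. Apply the proposition with $a=0$ at a point in the image of $C$. The resulting class has nonnegative degree on $C$, and so do the $\eta_l$ with $l>j$. Therefore
\[
\sum_{l=0}^j\gamma_l(r)\deg_C\eta_l\geq0\qquad\text{for all }r\geq m_0.
\]
Dividing by $r^j$ and letting $r\to\infty$ gives $\deg_C\eta_j\geq0$.
\end{proof}

\subsection{Ampleness of the interior}

\begin{lem}\label{L:constant}
Let $C\to\cB$ be a morphism from a smooth connected projective curve, with $\deg_C\lambda_t=0$ for all $t$. Then $C$ maps to a point of the coarse space.
\end{lem}
\begin{proof}
Let $\pi:Z\to C$ be the corresponding family. By Riemann--Roch on $C$ we have $\chi(Z,\cO(t))=P(t)\chi(\cO_C)$, so the top self-intersection of $\cO_Z(1)$ is zero. Every component of $Z$ has dimension $n+1$, and therefore has image of smaller dimension in $\bP^N$. So every closed point of $Z$ lies on a curve contracted in $\bP^N$. Such a curve dominates $C$, because the fibers of $\pi$ are finite over $\bP^N$.

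Fix $c\in C(k)$ and $t\geq m_0$. As $Z_c$ is reduced, evaluation at suitable points gives an isomorphism $H^0(Z_c,\cO(t))\cong k^{P(t)}$. After replacing $(C,c)$ by a finite pointed cover, each of these points lies on a section of $\pi$ that is constant in $\bP^N$. Evaluation along these sections is a map of vector bundles $\pi_*\cO(t)\to\cO_C^{\oplus P(t)}$. It is invertible at $c$, and both sides have degree $0$, so it is an isomorphism.

Put $r=m_0+1$ and $G_t=\pi_*\cO(t)$. We may thus assume that $G_r$, $G_{r+1}$ and $G_{2r}$ are trivial. The multiplication maps
\[
V\otimes G_r\to G_{r+1},\qquad\Sym^rV\otimes G_r\to G_{2r},\qquad G_r\otimes G_r\to G_{2r}
\]
are then constant. The direct image on $\bP^N$ of the structure sheaf of any fiber is $r$-regular, so its module of sections in degrees at least $r$ has a linear presentation. Hence the first map determines this sheaf, and the other two determine its multiplication. All the fibers are therefore isomorphic over $\bP^N$.
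\end{proof}

\begin{thm}\label{T:ample}
If $c_0,\dots,c_{n+1}$ are positive rational numbers, then $\sum c_i\eta_i$ is ample on $\cB$.
\end{thm}
\begin{proof}
Let $B$ be the coarse space. Each $\eta_i$ is a rational combination of the semiample bundles $b_{n+1}$ and $\mu_r$, $r\geq m_0$. So a multiple of it descends to $B$. It is nef there, because $\cB$ has a finite cover by a scheme \cite[Thm.~B]{Ry}, and hence every curve in $B$ is dominated by a smooth projective curve mapping to $\cB$.

The bundle $L=\mu_{m_0}+b_{n+1}$ is semiample, and it is a combination of all the $\eta_i$ with positive coefficients. If it has degree $0$ on a curve, then so does every $\eta_i$, and hence every $\lambda_t$. By Lemma~\ref{L:constant}, the morphism from $B$ to projective space defined by a multiple of $L$ contracts no curve. It is proper, and hence finite. Thus $B$ is projective and $L$ is ample.

For small rational $\delta>0$, the class $\sum c_i\eta_i-\delta L$ is nef. So $\sum c_i\eta_i$ is ample.
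\end{proof}

\section{Extremal curves}

\subsection{Curves dual to the \texorpdfstring{$\eta_i$}{eta}}\label{S:curves}
Our test curves come from gluing copies of $\bP^n$ along a moving subscheme, as in an example of \cite[\S4]{HFJR}. The subschemes are the residual flags of \cite{SS}.

Assume that $m_0\geq\dots\geq m_{n-1}\geq\eps$. Put $e_i=m_{i-1}-m_i$ for $1\leq i<n$, and $e_n=m_{n-1}$. Fix a flag $\bP^0\subset\dots\subset\bP^n$ and nonzero forms $f_i$ of degree $e_i$ on $\bP^i$. Define ideal sheaves $J_i\subset\cO_{\bP^i}$ by
\[
J_0=\cO_{\bP^0},\qquad J_i=f_i\cdot J'_{i-1},
\]
where $J'_{i-1}$ is the preimage of $J_{i-1}$ in $\cO_{\bP^i}$. There are exact sequences
\begin{equation}\label{E:flag}
0\to\cO_{\bP^i}(-e_i-1)\to J_i\to J_{i-1}(-e_i)\to0 .
\end{equation}
By induction they give $\chi\bigl(J_i(t-e_{i+1}-\dots-e_n)\bigr)=\gamma_i(t)$. In particular, $J_n$ has Hilbert polynomial $\gamma_n$.

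Fix a nonzero linear form $z$ on $\bP^n$. For an ideal sheaf $J$ with Hilbert polynomial $\gamma_n$, put
\[
A(J)=\bigl\{(\sigma_1,\dots,\sigma_d)\in\cO_{\bP^n}^{\oplus d}:\ \sigma_2-\sigma_1\in J,\ \ \sigma_c-\sigma_1\in(z^\eps)\text{ for }c\geq3\bigr\}.
\]
This is a subalgebra of $\cO^{\oplus d}$, so it is reduced and torsion-free. As a module it is $\cO\oplus J\oplus\cO(-\eps)^{\oplus(d-2)}$, which has Hilbert polynomial $P$. If $\eps=1$, then every sheet meets the first one along a divisor, because $m_{n-1}\geq1$. So $A(J)$ defines a point of $\Branch^P_\eps(\bP^n)$, and a flat family of ideals defines a family of branchvarieties.

\begin{prop}\label{P:curves}
Suppose that $P$ is strict. There are morphisms $C_i=\bP^1\to\Branch_\eps^P(\bP^{n+1})$, for $0\leq i\leq n+1$, with $\deg_{C_i}\eta_l=\delta_{il}$. For $i\leq n$ they factor through $\Branch^P_\eps(\bP^n)$.
\end{prop}
\begin{proof}
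By \eqref{E:eta}, we need families with
\[
\deg_{C_i}\lambda_t=-\gamma_i(t)\quad(i\leq n),\qquad\deg_{C_{n+1}}\lambda_t=\binom{t+n}{n+1}.
\]

\smallskip
\noindent\emph{The case $1\leq i\leq n$.}
As $e_i>0$, we can let $f_i$ move in a pencil and keep the other forms fixed. The family of ideals on $\bP^i$ is then isomorphic to $J_i\boxtimes\cO_{\bP^1}(-1)$. By \eqref{E:flag}, the resulting flat family $\cJ$ of ideals on $\bP^n$ is an iterated extension of
\[
J_i(-e_{i+1}-\dots-e_n)\boxtimes\cO_{\bP^1}(-1)
\]
by constant families. So the family $A(\cJ)$ has $\deg\lambda_t=-\gamma_i(t)$.

\smallskip
\noindent\emph{The case $i=0$ and $n\geq2$.}
Let $J^+$ be the ideal built from $(m_0-1,m_1,\dots,m_{n-1})$. Its Hilbert polynomial is $\gamma_n+1$. Strictness gives $m_0-1>m_{n-1}$, so one of the forms $f_1,\dots,f_{n-1}$ defining $J^+$ has positive degree. Thus $J^+$ is $f_n$ times the ideal of a nonempty subscheme of codimension at least $2$. At a point $x$ of that subscheme, $\dim J^+\otimes k(x)\geq2$. A pencil of one-dimensional quotients of this fiber gives a flat family of ideals
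\[
\cJ=\ker\bigl(J^+\boxtimes\cO_{\bP^1}\twoheadrightarrow\cO_x\boxtimes\cO_{\bP^1}(1)\bigr).
\]
The family $A(\cJ)$ has $\deg\lambda_t=-1$.

\smallskip
\noindent\emph{The case $i=0$ and $n=1$.}
Let $x$ be the zero of $z$. Let $f$ be a form of degree $m_0+\eps-3\geq0$ with $f(x)\neq0$. Define $A^+\subset\cO^{\oplus d}$ by
\[
\sigma_2-\sigma_1\in(zf),\qquad\sigma_3-\sigma_1\in(z),\qquad\sigma_c-\sigma_1\in(z^\eps)\ \ (c\geq4).
\]
Its Hilbert polynomial is $P+1$, and its spectrum is connected if $\eps=1$. The derivatives at $x$ of $\sigma_2-\sigma_1$ and $\sigma_3-\sigma_1$ are linearly independent $\cO_{\bP^1}$-linear derivations $A^+\to\cO_x$. The kernel of each nonzero combination of them is a subalgebra of colength one. These kernels form a flat family over $\bP^1$, and $\deg\lambda_t=-1$ as before.

\smallskip
\noindent\emph{The case $i=n+1$.}
Let $Y'\to\bP^n\subset\bP^{n+1}$ be the branchvariety defined by $A(J_n)$ with $d-1\geq2$ sheets in place of $d$. Let $H\subset\bP^n$ be a hyperplane. Let $\Pi\subset\bP^{n+1}\times\bP^1$ be the pencil of hyperplanes containing $H$.

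If $\eps=0$, take the disjoint union of $Y'\times\bP^1$ and $\Pi$. If $\eps=1$, embed $H$ in the first sheet of $Y'$, and glue these two families along $H\times\bP^1$. In that case the structure sheaf is the kernel of the difference map
\[
\cO_{Y'\times\bP^1}\oplus\cO_\Pi\twoheadrightarrow\cO_{H\times\bP^1}.
\]
In both cases we get a family in $\Branch_\eps^P(\bP^{n+1})$, and only $\Pi$ contributes to $\deg\lambda_t$. As $\Pi$ is a divisor of bidegree $(1,1)$, its contribution is $\chi(\cO_{\bP^{n+1}}(t-1))=\binom{t+n}{n+1}$.
\end{proof}

\begin{thm}\label{T:sharp}
Suppose that $P$ is strict and $N\geq n$. Let $L=\sum c_i\eta_i$ on $\Branch_\eps^P(\bP^N)$, where $0\leq i\leq\min(N,n+1)$. Then $L$ is nef if and only if all $c_i\geq0$, and ample if and only if all $c_i>0$. In characteristic $0$, if $L$ is nef then it is semiample.
\end{thm}
\begin{proof}
The conditions are sufficient by Theorems~\ref{T:nef} and~\ref{T:ample}. For $N=n$ we use here that $b_{n+1}$ is trivial, by the Koszul complex of the coordinates. Conversely, $\deg_{C_i}L=c_i$, and $C_i$ is not contracted in the coarse space because $\deg_{C_i}\eta_i=1$. So the conditions are necessary. The last statement now follows from Theorem~\ref{T:nef}.
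\end{proof}

\subsection{Repeated Macaulay coefficients}
We finish by showing that the strict inequalities between the $m_i$ are needed in Theorem~\ref{T:sharp}. By restriction, it is enough to treat $N>n$.

\begin{prop}\label{P:ties}
Suppose that $k$ has characteristic $0$.
\begin{enumerate}
\item If $m_{n-1}=0$, then $2\eta_n$ is trivial on $\cB$.
\item If $m_j=m_{j+1}\geq1$ for some $j\leq n-2$, then $\eta_j-\eta_{j+1}$ is semiample on $\cB$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Part (1).} On a general line $\Lambda$ we have $A_\Lambda\cong\cO^{\oplus d}$, by the proof of Proposition~\ref{P:regularity}. So a general curve section of $Y$ is a disjoint union of $d$ lines. In the proof of Lemma~\ref{L:big}(2), every $Y_U$ in the pencil is therefore reduced. Hence $\CC(R_x)$ is \'etale on a big open substack. By \eqref{E:truncate}, its discriminant trivializes $2\eta_n$ there. This trivialization and its inverse extend to $\cB\times\Phi$.

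\emph{Part (2).} Run the proof of Proposition~\ref{P:main} with $a=j$. By Proposition~\ref{P:regularity}(1) and (3), we have $H^1(A_\Lambda(t-1))=0$ for $t\geq m_j-1$. So every child $v$ of the root with $t(v)\geq m_j-1$ is complete. Enlarge the set of full nodes by adding the child $w$ with $t(w)=m_j-1$, and define $\Sigma$ accordingly.

Lowering entries still preserves fullness, so Step 3 is unchanged. Step 4 is unchanged, because Lemma~\ref{L:big}(1) allows $t=m_j-1$ in codimension $j+1$, and $A_{\Lambda_w}(m_{j+1}-1)$ has no higher cohomology. For $l\geq j+2$, this vanishing and \eqref{E:poly} give property (ii) at $w$, so \eqref{E:count} still holds. Finally, $\Sigma$ now has $r-m_j+2=\nabla^j\gamma_{j+1}(r)+1$ nodes of level $j+1$.

We conclude that $\eta_j-\eta_{j+1}-\sum_{l\geq j+2}c_l\eta_l$ is free at $Y$ for some $c_l\geq0$. The result follows from Theorem~\ref{T:nef}.
\end{proof}

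\begin{thebibliography}{HFJR}

\bibitem[AK]{AK} V. Alexeev and A. Knutson, \emph{Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. \textbf{639} (2010), 39--71.

\bibitem[BR]{BR} C. Bertone and M. Roggero, \emph{Splitting type, global sections and Chern classes for torsion free sheaves on $\bP^N$}, arXiv:0804.2985.

\bibitem[De]{De} R. Dellaca, \emph{Gotzmann regularity for globally generated coherent sheaves}, arXiv:1410.8612.

\bibitem[Fo]{Fo} J. Fogarty, \emph{Truncated Hilbert functors}, J. Reine Angew. Math. \textbf{234} (1969), 65--88.

\bibitem[Go1]{Go1} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem[Go2]{Go2} G. Gotzmann, \emph{Some geometric properties of Hilbert schemes of space curves}, arXiv:1406.5361.

\bibitem[HFJR]{HFJR} D. Halpern-Leistner, A. Fernandez Herrero, T. Jones and R. Ramkumar, \emph{Projectivity of the moduli of equidimensional branchvarieties}, arXiv preprint, October 2024.

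\bibitem[Ha]{Ha} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 5--48.

\bibitem[Hi]{Hi} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves. I. Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[Mu]{Mu} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. \textbf{59}, Princeton University Press, 1966.

\bibitem[Ry]{Ry} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

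\bibitem[SS]{SS} R. Skjelnes and G. G. Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. \textbf{794} (2023), 281--305.

\end{thebibliography}

\end{document}
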